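# Quantum Stability of Sinh-Gordon and Affine Toda Field Theories with Attractive Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, rigorously and non-perturbatively, which attractive boundary interactions the quantum sinh-Gordon theory can sustain. For every coupling $0<\beta^2<4\pi$, the Hamiltonian is bounded below if and only if each boundary parameter satisfies $A\ge-\beta/\sqrt{\sin(\beta^2/4)}$. The threshold itself is stable, and it lies beyond the classical value $A=-2$. The Bullough–Dodd theory is classified in the same way. For all other affine Toda theories we prove that the corresponding condition is necessary, and we give a sufficient condition. The latter covers every choice of signs in the simply-laced integrable boundary interactions when $2\pi\le\beta^2<4\pi$. In all these stable cases the energy, with the bulk part subtracted, stays bounded below in the half line limit.

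## 1 Introduction

A boundary interaction may respect the conservation laws of an integrable field theory and still destroy its vacuum. Fujii and Sasaki [1] showed this for the sinh-Gordon theory, whose classical energy is unbounded below when the boundary parameter satisfies $A<-2$. For $A\ge-2$ there is a Bogomolny bound [2]. They also found flat directions at $A=-2$, both there and in the $a_{2n+1}^{(1)}$ theories, and suggested that quantisation is problematic for $A\le-2$. Bowcock and Perkins [3] later gave an argument for the classical threshold of a general affine Toda theory.

The quantum problem has been approached from two sides. On the side of exact methods, boundary spectra have been obtained from the bootstrap and from semiclassical quantisation [4], and boundary Liouville theory [5] singles out a critical coupling. Bajnok, Rim and Zamolodchikov [6] expected instability beyond this coupling and excluded that range from their study of the sinh-Gordon strip. The value of the threshold has thus been anticipated, but we know of no proof of either stability or instability.

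On the constructive side, there are rigorous treatments of the sinh-Gordon theory without boundaries [7], and of Liouville and conformal Toda theories with repulsive boundaries [8]. An attractive boundary is harder, because the integrand of the path integral is then unbounded.

In this paper we settle the question for the theories of rank one, and for those of higher rank in which no two attractive nodes are adjacent. The only exact input is a theorem of Ang, Remy and Sun [9] on the Liouville disc. We turn it into an operator bound, and then pass to the massive theories by correlation inequalities.

Section 2 defines the quantum theory. Section 3 treats the simplest example, a single exponential. Section 4 contains the main result, for the sinh-Gordon and Bullough–Dodd theories. Section 5 deals with higher rank and section 6 with the half line. Section 7 summarises the results and what is left open.

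## 2 Quantum affine Toda field theory with boundaries

We first work on an interval $-R\le x\le0$. In the notation of [1], the Euclidean action is

$$
S=\int dt\left\{\int_{-R}^0dx\Big[\tfrac12(\partial\phi)^2+\frac{m^2}{\beta^2}\sum_{i=0}^r n_ie^{\beta\alpha_i\cdot\phi}\Big]
+\frac m{\beta^2}\sum_{i=0}^r\Big[A_ie^{\beta\alpha_i\cdot\phi(0,t)/2}+A_i'e^{\beta\alpha_i\cdot\phi(-R,t)/2}\Big]\right\}.\tag{2.1}
$$

Long roots have $\alpha^2=2$, and $\alpha_i\cdot\alpha_j\le0$ for $i\ne j$. The parameters $A_i,A_i'$ are arbitrary real numbers. Put

$$
X=\sqrt{2\pi}\,\phi,\quad e_i=\frac{\alpha_i}{|\alpha_i|},\quad \gamma_i=\frac{\beta|\alpha_i|}{\sqrt{2\pi}},\quad Q_i=\frac{\gamma_i}2+\frac2{\gamma_i},\quad \mu_i=\frac{m^2n_i}{\beta^2},\quad \nu_i=-\frac{mA_i}{\beta^2},
$$

and define $\nu_i'$ likewise. Thus $\nu_i>0$ is attractive. We assume throughout that $0<\beta^2<4\pi$, so that $0<\gamma_i<2$. The critical couplings will be

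$$
\nu_i^c=\sqrt{\frac{\mu_i}{\sin(\pi\gamma_i^2/4)}},\qquad\text{corresponding to}\qquad A_i=-\beta\sqrt{\frac{n_i}{\sin(\beta^2\alpha_i^2/8)}} .\tag{2.2}
$$

For $R=\pi$, each component of the free Neumann field $X$ has the form

$$
c(t)+\sum_{n\ge1}\sqrt{2/n}\;y_n(t)\cos nx .\tag{2.3}
$$

Here $c$ is a Brownian motion of variance $2t$, and the $y_n$ are independent Ornstein–Uhlenbeck processes with stationary covariance $e^{-n|t-t'|}$. Other values of $R$ are obtained by rescaling $x$ and $t$. This Markov process is reversible with respect to the measure $\sigma$ which is Lebesgue in $c$ and standard Gaussian in the $y_n$. The Hilbert space is $L^2(\sigma)$.

The renormalised exponentials are the Gaussian multiplicative chaos measures

$$
dM_i=\lim_{\epsilon\to0}\epsilon^{\gamma_i^2/2}e^{\gamma_ie_i\cdot X_\epsilon}\,dx\,dt,\qquad
dL_i=\lim_{\epsilon\to0}\epsilon^{\gamma_i^2/4}e^{\gamma_ie_i\cdot X_\epsilon/2}\,dt ,\tag{2.4}
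$$

where $X_\epsilon$ is the average over a circle, or at the boundary a semicircle, of radius $\epsilon$. This is the standard conformal normalisation [5,9]. Both measures are almost surely finite on bounded sets, including sets that touch the boundary [10].

Write $M_i$, $L_i$, $L_i'$ for the masses of the bulk and of the two ends during $0\le t\le T$. The path integral defines

$$
V_T=\sum_i(\mu_iM_i-\nu_iL_i-\nu_i'L_i'),\qquad (U_Tf)(\xi)=\mathbb E_\xi\big[e^{-V_T}f(X(T))\big],\tag{2.5}
$$

where $\mathbb E_\xi$ refers to the free field started at $\xi$. The $U_T$ form a symmetric semigroup on non-negative functions, provided the value $+\infty$ is allowed.

Let $\langle\cdot\rangle$ denote the free expectation with Dirichlet conditions at $t=-1$ and $t=T+1$, and set

$$
Z_T=\langle e^{-V_T}\rangle,\qquad E=-\limsup_{T\to\infty}T^{-1}\log Z_T .\tag{2.6}
$$

We call the theory *stable* if $E>-\infty$. Raising any $\nu_i$ or $\nu_i'$ increases $Z_T$. The next lemma shows that this is the right notion of stability.

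**Lemma 1.** *The theory is stable if and only if $U_T=e^{-TH}$ for a self-adjoint $H$ which is bounded below. In that case the upper limit in (2.6) is a finite limit, and $E=\inf\operatorname{spec}H$.*

*Proof.* Let $\psi$ be the density, with respect to $\sigma$, of the free field at time 1 when started from zero. By (2.3), $\psi$ is positive almost everywhere and is bounded by a Gaussian in $c$. We have $Z_T=(\psi,U_T\psi)/(\psi,U_T^{\rm free}\psi)$, and the denominator behaves as $T^{-r/2}$. Hence $\|U_T\|\le e^{CT}$ implies $E\ge-C$.

Conversely, suppose $E>-\infty$ and take any real $\lambda>-E$. Let $\|f\|=1$ and $0\le f\le K\psi$ for some constant $K$. Repeated use of the Schwarz inequality gives, for large $n$,

$$
\|U_Tf\|^{2^n}\le(f,U_{2^nT}f)\le K^2e^{\lambda2^nT}.
$$

Letting $n\to\infty$ and using monotone convergence in $f$, we get $\|U_T\|\le e^{\lambda T}$. Since $U_T\ne0$, it follows that $E<\infty$ and $\|U_T\|\le e^{-ET}$.

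As $T\to0$ we have $V_T\to0$, so Fatou's lemma gives $\liminf(f,U_Tf)\ge\|f\|^2$ for $f\ge0$. With the norm bound this implies $\|U_Tf-f\|\to0$. Therefore $U_T=e^{-TH}$ with $H\ge E$. The remaining statements follow from the spectral theorem applied to $(\psi,e^{-TH}\psi)$. ∎

## 3 The simplest example: Liouville theory

Let us keep one scalar field and one exponential, and drop the index $i$.

**Proposition 2.** *If $\nu,\nu'\le\nu^c$, then $E\ge-\pi Q^2/4R$. If $\nu>\nu^c$ or $\nu'>\nu^c$, the theory is unstable.*

Rescaling the strip leaves $\nu/\sqrt\mu$ unchanged and makes energies proportional to $1/R$. We may therefore take $R=\pi$. The infinite strip is conformally a disc, and we begin by recalling what is known there.

Fix an interior point $z_0$ and a number $0<s<2/\gamma$. Take the field (2.3) for all real $t$, with stationary $y_n$, and let $G$ be its covariance at fixed $c(0)$. Give $c(0)$ the weight $e^{-sc}dc$, and add to the field the function

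$$
u=-Q|t|+(Q-s)\,G(\cdot,z_0).\tag{3.1}
$$

The resulting infinite measure $\mathbb L$ is the Liouville field with an insertion of weight $Q-s$ at $z_0$. We use two facts about it.

1. The bulk and boundary measures have finite positive total masses $M_{\rm tot}$ and $L_{\rm tot}$. Their joint law is conformally covariant. In particular, it is invariant under the conformal rotations about $z_0$, and moving $z_0$ changes the law of the total masses only by a constant factor [9,10].
2. Put $\delta=2s/\gamma$. The law of $L_{\rm tot}$ is a finite multiple of $\ell^{-1-\delta}d\ell$. Given $L_{\rm tot}=\ell$, the variable $\ell^2/\big(4\sin(\pi\gamma^2/4)M_{\rm tot}\big)$ has the standard Gamma distribution of shape $\delta$ [9, Theorem 1.2].

Integrating over the Gamma variable gives, for any function $g\ge0$,

$$
\mathbb L\big[e^{-\mu M_{\rm tot}}g(L_{\rm tot})\big]=C\int_0^\infty g(\ell)\,K_\delta(\nu^c\ell)\,\frac{d\ell}\ell ,\tag{3.2}
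$$

where $K_\delta$ is the Bessel function. The weight behaves as $\ell^{-1-\delta}$ at zero and as $\ell^{-3/2}e^{-\nu^c\ell}$ at infinity.

*Proof of stability.* It suffices to take $\nu=\nu'=\nu^c$. We construct a positive, finite, generalised eigenfunction of $U_T$.

Let $\mathbb E^Q_\xi$ refer to the free process with an extra drift $-Q$ in $c(t)$, and put

$$
\omega(\xi)=\mathbb E^Q_\xi\big[e^{-V_\infty}\big].
$$

Choose $z_0$ on the line $t=0$. For $t>0$, the term $G(\cdot,z_0)$ in (3.1) adds a multiple of $e^{-nt}$ to $y_n$, which only changes its initial value. So under $\mathbb L$ the field for $t\ge1$ is exactly the drifted process. Its law at $t=1$ is equivalent to $\sigma$, because the shifts of the $y_n(1)$ are square summable.

Now take $g(\ell)=e^{\nu^c\ell}\min(1,\ell)^{\delta+1}$. The integral (3.2) converges, owing to the factor $\ell^{-3/2}$. Let $M_-$ and $L_-$ be the masses in $t<1$. The Markov property gives

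$$
\mathbb L\Big[e^{-\mu M_-}\min(1,L_-)^{\delta+1}\,\omega(X(1))\Big]<\infty .
$$

The first two factors are strictly positive, so $\omega<\infty$ almost everywhere. Also $\omega>0$, since the total masses are finite.

On $[0,T]$, the drift has Girsanov density $\exp[-\tfrac Q2(c(T)-c(0))-\tfrac14Q^2T]$. The Markov identity $\omega(\xi)=\mathbb E^Q_\xi[e^{-V_T}\omega(X(T))]$ therefore becomes

$$
U_T\Omega=e^{Q^2T/4}\,\Omega,\qquad \Omega=e^{-Qc/2}\omega .\tag{3.3}
$$

We finish with Schur's test. Integrate the inequality

$$
2f(\xi)h(\xi')\le f(\xi)^2\frac{\Omega(\xi')}{\Omega(\xi)}+h(\xi')^2\frac{\Omega(\xi)}{\Omega(\xi')}
$$

against the symmetric kernel of $U_T$. By (3.3) this gives $\|U_T\|\le e^{Q^2T/4}$, and so $E\ge-Q^2/4$.

*Proof of instability.* By symmetry and monotonicity, we may take $\nu>\nu^c$ and $\nu'=-\kappa\le0$. Suppose the theory were stable, so that $\|U_1\|<\infty$. We first localise the divergence of (3.2) to a finite time interval.

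Let $I$ be the boundary segment $x=0$, $0\le t\le1$. Place $z_0$ on the line $t=1/2$, and let $1-\epsilon$ be the harmonic measure of $I$ seen from $z_0$. By taking $z_0$ close to $I$ and $p>1$ close to 1, we can arrange that

$$
\tilde\nu\equiv(1-\epsilon)\nu-\epsilon\kappa>\sqrt p\,\nu^c .
$$

Let $q=p/(p-1)$, and choose $0<s<\gamma/6q$.

For a boundary arc $J$ put $S_J=\nu L(J)-\kappa L(J^c)$. The average of $S_J$ over all rotations $J$ of $I$ about $z_0$ is $\tilde\nu L_{\rm tot}$. The function $g(v)=\max(e^{v/p}-e,0)$ is convex. Hence

$$
\infty=\mathbb L\big[e^{-\mu M_{\rm tot}/p}g(\tilde\nu L_{\rm tot})\big]
\le\mathbb L\big[e^{-\mu M_{\rm tot}/p}g(S_I)\big]
\le\mathbb L\big[e^{-V_1/p};\ \nu L(I)>p\big].\tag{3.4}
$$

The equality is (3.2) with $\mu/p$ in place of $\mu$, since $\tilde\nu/p>\nu^c/\sqrt p$. The first inequality follows from Jensen's inequality and rotation invariance. The second uses $g(v)\le e^{v/p}\mathbf 1_{v>p}$ and discards the repulsive terms outside $0\le t\le1$.

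Next replace $u$ by $\min(u,N)$, with $N$ so large that $u$ changes only near $z_0$. This lowers the bulk mass and leaves the boundary alone, so the last expression in (3.4) stays infinite. On $0\le t\le1$ the new shift is Lipschitz, with zero spatial mean at $t=0$. The Cameron–Martin formula then removes it:

$$
\int dc\,e^{-sc}\,\mathbb E_c\big[W e^{-V_1/p};\ \nu L(I)>p\big]=\infty .\tag{3.5}
$$

Here $\mathbb E_c$ is the free expectation with $c(0)=c$ and stationary $y_n$. The variable $W$ is log-normal, with a law independent of $c$.

Split (3.5) into the sectors $c(0)\in[j,j+1)$, $c(1)\in[k,k+1)$, with $j,k$ integers. For the measure $\int dc\,\mathbb E_c$ restricted to one sector, we have four bounds.

- The integral of $e^{-V_1}$ is a matrix element of $U_1$ between unit vectors, so it is at most $\|U_1\|$.
- The integral of $W^{3q}$ is at most a constant.
- The total mass is at most $Ce^{-|j-k|}$.
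- The event $\nu L(I)>p$ has mass at most $C\min(1,e^{\gamma j/2})$, by Markov's inequality.

Hölder's inequality with exponents $(p,3q,3q,3q)$ now bounds (3.5) by

$$
C\sum_{j,k}e^{-sj}\,e^{-|j-k|/3q}\min(1,e^{\gamma j/6q}).
$$

This is finite because $0<s<\gamma/6q$, a contradiction. ∎

## 4 Sinh-Gordon and Bullough–Dodd theories

We now turn to the theories of rank one, based on $a_1^{(1)}$ and $a_2^{(2)}$, for which $e_0=-e_1$.

**Theorem 3.** *A theory of rank one is stable if and only if $\nu_i,\nu_i'\le\nu_i^c$ for $i=0,1$. In that case*

$$
E\ \ge\ -\frac{\pi(Q_0^2+Q_1^2)}{4R}-E_N(R),\tag{4.1}
$$

*where $E_N(R)$ is the finite ground state energy with Neumann conditions at both ends. In particular, the sinh-Gordon theory is stable exactly when*

$$
A_0,\ A_1,\ A_0',\ A_1'\ \ge\ -\frac{\beta}{\sqrt{\sin(\beta^2/4)}}=-2\Big(1+\frac{\beta^4}{192}+\cdots\Big).\tag{4.2}
$$

The two exponentials share one kinetic term. If we separate them by the Schwarz inequality, each receives only half of it, and we reach only $\nu_i\le\nu_i^c/\sqrt2$. We use instead the fact that they pull the field in opposite directions. The tool is the FKG inequality, in the form familiar from constructive field theory [11]. We state it for any rank.

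Fix a unit vector $e$. Call a function of the masses $M_i,L_i,L_i'$ *increasing* if it is non-decreasing in those with $e\cdot e_i>0$ and non-increasing in those with $e\cdot e_i<0$. Call a mass *parallel* if $e_i=\pm e$.

**Lemma 4.** *Let $K=e^{-P}$, where $P$ is a non-negative linear combination of parallel masses. Let $F$ and $G$ be bounded, continuous, increasing functions, with $F$ depending only on parallel masses. Then*

$$
\langle KFG\rangle\langle K\rangle\ge\langle KF\rangle\langle KG\rangle .\tag{4.3}
$$

*Proof.* First omit from the $M_i$ the parts within distance $\eta$ of the ends. Replace $X$ by the lattice free field $X^\epsilon$ of mesh $\epsilon$, with the same boundary conditions, extended to be constant on cells. Replace $dM_i$ by

$$
\exp\big[\gamma_ie_i\cdot X^\epsilon-\tfrac12\gamma_i^2\langle(e_i\cdot X^\epsilon)^2\rangle\big]\,\langle dM_i\rangle ,
$$

and treat the boundary measures in the same way, with $\gamma_i/2$.

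Condition on the components of $X^\epsilon$ orthogonal to $e$. The field $e\cdot X^\epsilon$ is independent of them and has ferromagnetic couplings, while $K$ is a product of single-site factors. The FKG inequality therefore gives (4.3) conditionally. Since $\langle K\rangle$ and $\langle KF\rangle$ do not depend on the conditioning, averaging gives (4.3) on the lattice.

To let $\epsilon\to0$ we use Shamov's theorem [12]. It states that chaos measures built on a common Gaussian space converge in $L^1$ under three conditions: the shifts produced by each Cameron–Martin vector converge in measure, the covariances converge in measure, and the total masses are uniformly integrable.

Build $X^\epsilon$ and $X$ from the same Gaussian Fourier coefficients. The first two conditions then follow from the convergence of the lattice modes and of the lattice Green function. The standard Green function estimate bounds the covariance by $-\log\max(|z-z'|,\epsilon)+C_\eta$ in the retained bulk, and by twice this on the ends. Since $\gamma_i<2$, Kahane's comparison inequality [12] bounds a moment of order greater than one, uniformly in $\epsilon$. This gives the third condition.

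All the masses therefore converge jointly in probability. As $K,F,G$ are bounded and continuous, (4.3) survives the limit $\epsilon\to0$, and then the limit $\eta\to0$. ∎

*Proof of stability in Theorem 3.* We may raise every boundary coupling to its critical value. Take $e=e_1$ and

$$
K=e^{-\mu_0M_0-\mu_1M_1},\qquad F_i=\min\big(N,\ e^{\nu_i^c(L_i+L_i')}\big).
$$

Both $F_1$ and $-F_0$ are increasing, so Lemma 4 gives

$$
\langle KF_0F_1\rangle\le\frac{\langle KF_0\rangle\langle KF_1\rangle}{\langle K\rangle}.
$$

In $\langle KF_i\rangle$ use $K\le e^{-\mu_iM_i}$, and let $N\to\infty$. We obtain

$$
Z_T\le Z_T^{(0)}Z_T^{(1)}/\langle K\rangle ,\tag{4.4}
$$

where $Z_T^{(i)}$ belongs to the critical Liouville theory of the root $\alpha_i$. The denominator belongs to the Neumann theory, which is stable because its potential is positive. By Lemma 1, $-T^{-1}\log\langle K\rangle$ tends to the finite limit $E_N(R)$. Proposition 2 now gives (4.1).

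*Proof of instability, for any rank.* Suppose $\nu_k>\nu_k^c$; the other end is treated by reflection. Lower all the remaining boundary couplings to a common value $-\kappa\le0$, which decreases $Z_T$. Take $e=e_k$ and

$$
K=e^{-\mu_kM_k-\kappa L_k'},\qquad F=\min(N,e^{\nu_kL_k}),\qquad G=\prod_{i\ne k}e^{-\mu_iM_i-\kappa(L_i+L_i')}.
$$

The function $G$ is increasing because $e_k\cdot e_i\le0$. Using Lemma 4 and $\langle K\rangle\le1$, and letting $N\to\infty$, we find

$$
Z_T\ge\langle Ke^{\nu_kL_k}\rangle\,\langle KG\rangle .\tag{4.5}
$$

The first factor belongs to a Liouville theory which is unstable by Proposition 2. The second belongs to a theory with a positive potential, so by Lemma 1 it is at least $e^{-CT}$ for large $T$. Hence $E=-\infty$. ∎

## 5 Affine Toda field theories of higher rank

Put $\bar\nu_i=\max(\nu_i,\nu_i')$, and call the node $i$ *attractive* if $\bar\nu_i>0$. For such nodes define $p_i=(\nu_i^c/\bar\nu_i)^2$.

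**Theorem 5.** *Every affine Toda theory with some $\bar\nu_i>\nu_i^c$ is unstable. On the other hand, suppose the matrix*

$$
p_i\delta_{ij}-e_i\cdot e_j\qquad(i,j\ \text{attractive})\tag{5.1}
$$

*is positive semi-definite. Then the theory is stable, and $E\ge-(\pi/4R)\sum Q_i^2/p_i$, the sum being over attractive nodes.*

*Proof.* The first statement was proved in section 4.

For the second we use the Gaussian Brascamp–Lieb inequality in the form of [13]. Let $Y_i$ be centred, jointly Gaussian vectors with covariance blocks $C_{ij}$, and suppose that $(C_{ij})\le\operatorname{diag}(p_iC_{ii})$. Then

$$
\mathbb E\prod_i f_i(Y_i)\le\prod_i\big(\mathbb E f_i(Y_i)^{p_i}\big)^{1/p_i}\qquad\text{for all } f_i\ge0 .
$$

For finitely many modes of the fields $e_i\cdot X$, the hypothesis is exactly positivity of (5.1). The inequality extends to all modes by martingale convergence for bounded $f_i$, and then to all $f_i$ by monotone convergence.

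Discard from $e^{-V_T}$ the factors of the non-attractive nodes, which are at most 1. We get

$$
Z_T\le\prod_{i\ \rm attractive}\big\langle e^{-p_i\mu_iM_i+p_i\bar\nu_i(L_i+L_i')}\big\rangle^{1/p_i}.
$$

The $i$-th factor is a Liouville theory with critical coupling $\sqrt{p_i}\,\nu_i^c=p_i\bar\nu_i$. It is therefore exactly critical, and Proposition 2 applies. ∎

Two consequences follow.

- If no two attractive nodes are adjacent in the Dynkin diagram, then (5.1) is diagonal. The condition $\bar\nu_i\le\nu_i^c$ is then *necessary and sufficient*.
- In every theory, $\bar\nu_i\le\nu_i^c/\sqrt2$ is sufficient. To see this, write $(e_i\cdot e_j)=1-D$. The matrix $D$ has non-negative entries, and its eigenvalues are at most 1. By the Perron–Frobenius theorem they are also at least $-1$, so $(e_i\cdot e_j)\le2$.

Let us apply this to the simply-laced theories, where classical integrability requires either Neumann conditions or $A_i=\pm2\sqrt{n_i}$ [14]. Fateev [15] obtained the quantum value of the coupling for plus signs. We attach arbitrary signs to it, as in the classical theory. In the normalisation (2.4) this gives

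$$
\nu_i^2=\frac{\mu_i}2\cot\frac{\beta^2}8,\qquad\text{that is,}\qquad |\nu_i|=\nu_i^c\cos\frac{\beta^2}8 .\tag{5.2}
$$

A minus sign sits exactly at the threshold classically, but it lies strictly below $\nu_i^c$ in the quantum theory. With (5.2) we have $p_i=1+\tan^2(\beta^2/8)$. Theorem 5 therefore gives stability whenever

$$
\tan^2(\beta^2/8)\ge\Lambda/2 ,\tag{5.3}
$$

where $\Lambda\le2$ is the largest eigenvalue of the adjacency matrix of the nodes carrying minus signs.

Boundaries whose minus signs are pairwise non-adjacent are thus stable for all $0<\beta^2<4\pi$. Moreover, *all $2^{r+1}$ choices of signs are stable for $2\pi\le\beta^2<4\pi$*. This includes the $a_{2n+1}^{(1)}$ boundary with all signs negative, whose classical flat direction was found in [1].

## 6 The half line

The bounds so far hold at fixed $R$. On the half line the relevant quantity is the energy with the bulk contribution removed. Write $E_{\nu\nu'}(R)$ for the ground state energy, so that $E_{00}=E_N$.

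**Theorem 6.** *The bulk energy density $w=\lim_{R\to\infty}E_{00}(R)/R$ exists and is finite. If the couplings $\nu_i$ satisfy the stability condition of Theorem 3 or of Theorem 5, then*

$$
\inf_{R\ge1}\big[E_{\nu0}(R)-wR\big]>-\infty .\tag{6.1}
$$

*If some $\nu_i>\nu_i^c$, then $E_{\nu0}(R)=-\infty$ for every $R$.*

*Proof.* The last statement has already been proved. For the others we use reflection positivity in the space direction, a standard device in the study of vacuum energies [11].

Let $R=a+a'$, and cut the rectangle along $x=-a$. Expand the field $\xi$ on the cut in the modes $\sin k(t+1)$, where $k=n\pi/(T+2)$. The coefficients are independent Gaussians, with inverse variances proportional to $k(\tanh ka+\tanh ka')$. Call their law $P_{a,a'}$. Comparing densities mode by mode gives

$$
dP_{a,a'}=J^r\sqrt{dP_{a,a}\,dP_{a',a'}},\qquad
J=\prod_k\frac{(1-e^{-2kR})^{1/2}}{(1-e^{-4ka})^{1/4}(1-e^{-4ka'})^{1/4}} .
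$$

Given $\xi$, the two sides of the cut are independent. Let $f(\xi)$ and $f'(\xi)$ be the conditional expectations of their factors in $e^{-V_T}$. Then $Z_T=\int ff'\,dP_{a,a'}$. Also, $\int f^2dP_{a,a}$ is the partition function for width $2a$ with the couplings $\nu$ at both ends. The Schwarz inequality yields

$$
Z_T^{\nu\nu'}(R)\le J^r\,Z_T^{\nu\nu}(2a)^{1/2}\,Z_T^{\nu'\nu'}(2a')^{1/2}.
$$

As $T\to\infty$ we have $T^{-1}\sum_k\log(1-e^{-2kR})\to-\pi/12R$. The factor $J^r$ thus just restores the Casimir energy. With $\hat E=E-\pi r/24R$ we obtain

$$
\hat E_{\nu\nu'}(a+a')\ge\tfrac12\hat E_{\nu\nu}(2a)+\tfrac12\hat E_{\nu'\nu'}(2a').\tag{6.2}
$$

In particular $\hat E_{00}$ is midpoint concave. It is finite by Lemma 1, and locally bounded below because $E_{00}\ge0$. Hence it is concave. Its slope decreases to a finite limit $w\ge0$, and $\hat E_{00}(R)-wR$ is non-decreasing.

Finally, take $a=1/2$, $\nu'=0$ and $R\ge1$ in (6.2):

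$$
\hat E_{\nu0}(R)\ge\tfrac12\hat E_{\nu\nu}(1)+\tfrac12\hat E_{00}(2R-1)\ge\tfrac12\hat E_{\nu\nu}(1)+\tfrac12\hat E_{00}(1)+w(R-1).
$$

The number $\hat E_{\nu\nu}(1)$ is finite by Theorem 3 or Theorem 5. This proves (6.1). ∎

## 7 Summary and discussion

The instability found in [1] survives quantisation, and for the sinh-Gordon theory its onset is given exactly by (4.2). The result allows independent boundary parameters and includes the threshold itself. The ground state energy is finite at the threshold and drops to $-\infty$ immediately beyond it. The same holds for the Bullough–Dodd theory, and for every affine Toda theory whose attractive nodes are not adjacent.

In the conformal normalisation (2.4), the quantum sinh-Gordon theory is stable at $A=-2$, and also on an interval below it where the classical energy is unbounded. The numerical value of the threshold depends on how the exponentials are normalised. Its ratio to the integrable coupling in (5.2) does not.

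Some questions remain open. For adjacent attractive nodes in higher rank, our necessary and sufficient conditions differ by a factor of at most $\sqrt2$. We expect $\nu_i\le\nu_i^c$ to be sufficient there too, at least at weak coupling, but we have not proved it. The stability of integrable boundaries with adjacent minus signs is therefore undecided outside the range (5.3). We have also not treated $\beta^2\ge4\pi$. Finally, on the half line we have proved a uniform energy bound but have not constructed the limiting Hamiltonian.
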